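\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\overline\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Large time behavior in the Euler alignment system]{Rarefaction waves, diffusion waves and flocks\\ in the pressureless Euler alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}

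\begin{abstract}
We determine the large time behavior of finite mass solutions to the pressureless Euler alignment system on the line with the kernel $|x|^{-1-\alpha}$. All $\alpha\in(0,2)$ and vacuum are allowed, and no inequality is imposed on $G_0=(u_0)_x-\Lambda^\alpha\rho_0$. We identify the scaling limit, and we estimate the distance to it with an optimal exponent and optimal constants, which do not depend on the initial velocity. Under mild additional assumptions, the density splits, strongly in $L^1$, into an expanding fan, diffusion waves of Barenblatt type, and rigidly traveling flocks.

In the setting of Cygan and Karch, we obtain uniform convergence of the velocity to the rarefaction wave, with the exact rate for compactly supported densities. We also correct their formula for the limit density, which is uniform only when $G_0$ is a multiple of $\rho_0$.
\end{abstract}

\subjclass[2020]{35Q35, 35B40, 35R11, 76N10}
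\keywords{Euler alignment system, vacuum, rarefaction wave, Barenblatt profile, flock, majorization}
\maketitle

\section{Introduction}

\subsection*{Main results of this work}
This paper concerns the behavior, as $t\to\infty$, of solutions to
\begin{equation}\label{EA}
\rho_t+(\rho u)_x=0,\qquad
u_t+uu_x=\int_\R\frac{u(y,t)-u(x,t)}{|x-y|^{1+\alpha}}\,\rho(y,t)\,dy,\qquad x\in\R,
\end{equation}
where $\alpha\in(0,2)$ and the density $\rho\ge0$ has finite mass. Put
\[
G=u_x-\Lambda^\alpha\rho,\qquad \Lambda^\alpha f(x)=\mathrm{p.v.}\int_\R\frac{f(x)-f(y)}{|x-y|^{1+\alpha}}\,dy .
\]
For $\alpha\in(0,1)$, Cygan and Karch \cite{CK} constructed global weak solutions with vacuum when $0\le G_0\le L\rho_0$. Under the stronger condition
\begin{equation}\label{CKcond}
\mu\rho_0\le G_0\le L\rho_0\qquad\text{with constants } L\ge\mu>0,
\end{equation}
they proved that $u(\lambda x,\lambda t)$ tends in $L^q_{\rm loc}$ to a rarefaction wave of the Burgers equation. Their theorem also states that $\lambda\rho(\lambda x,\lambda t)$ tends weakly to a uniform distribution. The proof uses compactness and gives no rate.

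We remove both inequalities in \eqref{CKcond} and treat every $\alpha\in(0,2)$.

First, we show that the scaling limit always exists and is given by a convex envelope computed from the data (Theorem~\ref{thm:limit}). The convergence comes with sharp estimates. For instance, if $\rho_0$ has mass $M$ and is supported in $[-R_0,R_0]$, then for every admissible initial velocity
\[
\Big|u(x,t)-\frac xt\Big|\le\frac{R_0}{t}+\frac{\alpha}{1+\alpha}\,R_M\,t^{-\frac{\alpha}{1+\alpha}}\qquad\text{for $\rho(t)$-a.e. }x,
\]
where $R_M$ is the radius of the Barenblatt profile \eqref{Phi}. Neither constant can be lowered.

Next, we describe the mass which the scaling limit records only as atoms (Theorem~\ref{thm:waves}). It consists of flocks of width of order $1$ and of diffusion waves of width $t^\beta$, where $\beta=1/(1+\alpha)$. Under mild assumptions, which involve no sign condition, we prove in Theorem~\ref{thm:L1} that
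\[
\rho(x,t)=\frac1t f\Big(\frac xt\Big)+\sum_P\frac1{t^\beta}f_P\Big(\frac{x-c_Pt}{t^\beta}\Big)+\sum_I f_I\big(x-\gamma_I(t)\big)+o(1)\quad\text{in }L^1(\R).
\]

Finally, we return to $\alpha<1$ and \eqref{CKcond} in Corollary~\ref{cor:CK}. The velocity converges uniformly on $\R$, at the exact rate $t^{-\alpha}$ if $\rho_0$ has compact support, and $\rho$ and $G$ converge strongly. The limits of $u$ and $G$ are those found in \cite{CK}. The limit of $\rho$ is in general different from the one stated there; see Remark~\ref{rem:corr}.

\subsection*{Cucker--Smale model and Euler alignment system}
System \eqref{EA} is a hydrodynamic version of the model of Cucker and Smale \cite{CuS}. The conservation law for $G$ was found in \cite{CCTT}. It underlies the global regularity theory for singular kernels on the torus without vacuum \cite{ST,DKRT}.

On the line, the particle model reduces to a first order system. This was used to classify the clusters of finitely many agents in \cite{HKPZ} and, for singular kernels, in \cite{ZZ}. For locally integrable kernels, Leslie and Tan \cite{LT1} constructed sticky particle solutions of the continuum system, and in \cite{LT2} they predicted the formation of clusters from the convex envelope of a flux. Galtung \cite{Gal} obtained these solutions as a gradient flow in the mass variable. Those works build on the theory of pressureless gases \cite{BG,NS}.

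We take from them the mass variable, the convex envelope, and the division of the mass into three classes. Our kernel is not locally integrable. Mass does not stick, clusters have an inner structure, and a large part of our work is to find it.

\subsection*{Barenblatt profiles and layers}
If $G\equiv0$, then \eqref{EA} becomes the porous medium equation with nonlocal pressure. Its solutions approach $t^{-\beta}\Phi_M(xt^{-\beta})$, where
\begin{equation}\label{Phi}
\Phi_M(x)=\frac{\sin(\pi\alpha/2)}{\pi(1+\alpha)}\,\big(R_M^2-x^2\big)_+^{\alpha/2}
\end{equation}
and $R_M$ is fixed by $\int\Phi_M=M$; see \cite{BKM}, and \cite{CHSV} for rates. In our normalization, the formula of Getoor \cite{Get} reads
\begin{equation}\label{Getoor}
\Lambda^\alpha\Phi_M=\beta\quad\text{in }(-R_M,R_M).
\end{equation}
The distribution functions of our flocks solve a weak form of the fractional Allen--Cahn equation $\Lambda^\alpha F+W'(F)=0$. For smooth double-well potentials, its monotone solutions (layers) were studied in \cite{CS}. Here $W$ is only Lipschitz, and the profiles are produced by the evolution.

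Several of our tools have known ancestors. The lower bounds for gaps adapt the moduli of continuity of \cite{KNV,Kis}. Order preservation for gaps is known for Dyson's Brownian motion \cite{Tsai}. Estimating a time derivative by scaling goes back to \cite{BC}. Our key estimate, Lemma~\ref{lem:major}, is a sharp nonlocal counterpart of the continuous dependence on the square root of the viscosity proved in \cite{CG}.

\subsection*{Notation}
Throughout, $\beta=1/(1+\alpha)$, so that $1-\beta=\alpha\beta$, and
\[
K(x)=\frac{\sgn x}{\alpha|x|^\alpha}.
\]
We write $\|\cdot\|_r$ for the $L^r$ norm, and $Z_\#g$ for the image of the measure $g\,dm$ under a map $Z$. Monotone functions which agree a.e.\ are identified. For a function of locally bounded variation, $Z'$ or $Z_m$ is the pointwise derivative, which exists a.e. The letter $C$ stands for various positive constants.

\section{Results and comments}

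\subsection*{Statement of the problem}
Let $F(x,t)$ be the mass to the left of $x$. Then $\Lambda^\alpha F=K*\rho$, so $w=u-K*\rho$ is a primitive of $G$. For smooth solutions, the second equation in \eqref{EA} is equivalent to $w_t+uw_x=0$. Following \cite{LT1}, we work with the form
\begin{equation}\label{wform}
\rho_t+(\rho u)_x=0,\qquad(\rho w)_t+(\rho uw)_x=0,\qquad u=w+K*\rho .
\end{equation}
In a \emph{weak solution}, the first two equations and their initial conditions hold in the sense of distributions. The third one means that, for a.e.\ $t$ and all compactly supported Lipschitz $\phi$,
\begin{equation}\label{third}
\int\phi\,(u-w)\,d\rho=\iint_{x>y}\big(\phi(x)-\phi(y)\big)K(x-y)\,d\rho(x)\,d\rho(y).
\end{equation}
Our standing assumption is
\begin{equation}\label{data}
0\le\rho_0\in L^1(\R)\cap L^\infty(\R),\qquad M=\int_\R\rho_0\,dx>0,\qquad w_0=u_0-K*\rho_0\in L^\infty(\R).
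\end{equation}
For $\alpha<1$, the last condition says only that $u_0$ is bounded.

Let $X(\cdot,t):(0,M)\to\R$ be the quantile function of $\rho(t)$, that is, the generalized inverse of $F(\cdot,t)$. Put $X_0=X(\cdot,0)$ and $\psi=w_0\circ X_0$. Formally, \eqref{wform} becomes $X_t(m)=\psi(m)+\int_0^MK(X(m)-X(b))\,db$. We integrate this equation in $m$. For a nondecreasing function $X$ on a bounded interval $I=(p,q)$, define
\[
\cF_I[X](m)=\int_m^q\!\!\int_p^mK\big(X(a)-X(b)\big)\,db\,da,\qquad m\in[p,q],
\]
with $K(0)=+\infty$. We omit $I$ when $I=(0,M)$. Fix $\nu$ with $\max\{1,1/\alpha\}<\nu<2/\alpha$. We call $X$ \emph{separated} if, for some $\eps>0$,
\begin{equation}\label{sep}
X(a)-X(b)\ge\eps(a-b)^\nu\qquad\text{for all }a>b .
\end{equation}
The quantile function of a bounded density is separated.

\begin{definition}\label{def}
Let $\psi\in L^\infty(I)$ and let $X_0$ be separated. A Lagrangian solution on $I$ is a family $X(t)$, $t\ge0$, separated locally uniformly in $t$, such that $X-X_0\in H^1_{\rm loc}([0,\infty);L^2(I))$ and
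\begin{equation}\label{Lag}
\int_m^q\big(X(t)-X_0-t\psi\big)\,da=\int_0^t\cF_I[X(s)](m)\,ds\qquad\text{for all }m\in[p,q],\ t\ge0 .
\end{equation}
Its velocity is denoted by $V=X_t$.
\end{definition}

\subsection*{Existence of solutions}
The following statement fixes the class to which our theorems apply.

\begin{proposition}\label{prop:exist}
Let $\alpha\in(0,2)$ and assume \eqref{data}.
\begin{enumerate}
\item[(a)] There is a unique Lagrangian solution on $(0,M)$. The measure $\rho(t)=X(t)_\#1$ and the functions $u=V(F,t)$, $w=\psi(F)$, defined $\rho$-a.e., form a weak solution of \eqref{wform}.
\item[(b)] It coincides with every weak solution of \eqref{wform} with the same data for which $\rho\ge0$ and $\|\rho\|_1$, $\|\rho\|_\infty$, $\|u\|_\infty$, $\|w\|_\infty$ are locally bounded in time.
\item[(c)] If $G_0\ge-L\rho_0$, then $\sup_t\|\rho(t)\|_\infty<\infty$. If $G_0\ge0$, then $\|\rho(t)\|_\infty\le Ct^{-\beta}$. If $G_0\ge\mu\rho_0$ with $\mu>0$, then $\|\rho(t)\|_\infty\le1/(\mu t)$.
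\item[(d)] Let $\alpha<1$, $|G_0|\le L\rho_0$ and $w_0(-\infty)=0$. Then $\psi$ is Lipschitz, $u=\psi(F)+K*\rho$ is bounded and continuous on $\R\times[0,\infty)$, and
\[
G_t+(Gu)_x=0,\qquad u_t+uG+\Lambda^\alpha(\rho u)=0
\]
in distributions. For $G_0\ge0$, this is the solution of \cite[Theorem 2.3]{CK}, normalized as in \cite[Remark 2.4]{CK}.
\end{enumerate}
\end{proposition}

\subsection*{Asymptotic behavior of solutions}
Let $\Psi(m)=\int_0^m\psi$, and let $\Psi^{**}$ be the largest convex function below $\Psi$ on $[0,M]$. Define
\[
\bp=(\Psi^{**})',\qquad W=\Psi-\Psi^{**}\ge0,\qquad\Omega=\{W>0\}.
\]
A \emph{flock interval} is a component $I$ of the open set $\Omega\subset(0,M)$. A \emph{plateau} is a maximal open interval $P$ on which $\bp$ is constant, and $c_P$ is this constant. Every flock interval $I$ lies in a plateau $P$, and we put $c_I=c_P$. Consequently, $W=0$ outside the plateaus and at their endpoints. If $G_0\ge0$, then $\bp=\psi$ and $\Omega=\emptyset$.

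For an interval $I$, let $B_I:I\to\R$ be the quantile function of $\Phi_{|I|}$. We put $B=B_{(0,M)}$.

\begin{theorem}[Scaling limit and optimal rate]\label{thm:limit}
Let $\alpha\in(0,2)$ and assume \eqref{data}. As $t\to\infty$,
\[
X(t)/t\to\bp\quad\text{a.e.},\qquad V(t)\to\bp\quad\text{in }L^2(0,M).
\]
In particular, $t\rho(t\,\cdot,t)$ converges narrowly to $\bp_\#1$. If $X_0\in L^r(0,M)$ for some $r\in[1,\infty]$, then for all $t>0$
\begin{align}
\|X(t)-t\bp\|_r&\le\|X_0\|_r+\|B\|_r\,t^{\frac1{1+\alpha}},\label{rate1}\\
\Big\|u(\cdot,t)-\frac xt\Big\|_{L^r(\rho(t))}&\le\frac{\|X_0\|_r}t+\frac\alpha{1+\alpha}\|B\|_r\,t^{-\frac\alpha{1+\alpha}}.\label{rate2}
\end{align}
\end{theorem}

Here $\|X_0\|_r^r=\int|x|^r\rho_0\,dx$ and $\|B\|_\infty=R_M$. The left side of \eqref{rate1} is the $r$-Wasserstein distance from $\rho(t)$ to $(t\bp)_\#1$. For the solution $X=(1+t)^\beta B$, $\psi=0$, the ratio of the two sides of each inequality tends to $1$ both as $t\to0$ and as $t\to\infty$. Thus the exponents and all four constants are optimal.

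Each plateau gives an atom of $\bp_\#1$. The next theorem resolves these atoms.

\begin{theorem}[Flocks and diffusion waves]\label{thm:waves}
Let $\alpha\in(0,2)$ and assume \eqref{data}.
\begin{enumerate}
\item[(a)] On each flock interval $I$, the equation $\cF_I[X_I]=W$ has a separated solution, unique up to an additive constant. There is a function $\gamma_I(t)=c_It+o(t)$ such that
\[
X(t)-\gamma_I(t)\to X_I\quad\text{a.e.\ in }I .
\]
\item[(b)] Suppose that $x\rho_0\in L^1(\R)$ or that $G_0\ge0$. For a plateau $P$, let $\cS_P$ be the set of concave functions $\zeta\ge0$ on $P$ such that $\cF_P[-\zeta']\le\beta\zeta$ on $P\setminus\Omega$. Then $\cS_P$ has a least element $\zeta_P$, and
\[
t^{-\beta}\big(X(t)-c_Pt\big)\to Y_P:=-\zeta_P'\quad\text{a.e.\ in }P .
\]
The function $Y_P$ is constant on each flock interval in $P$. If $P\cap\Omega=\emptyset$, then $Y_P=B_P$. If $P\subset\Omega$, then $Y_P=0$.
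\end{enumerate}
\end{theorem}

The function $X_I+c_It$ is itself a Lagrangian solution on $I$, so a flock is an exact traveling wave. Its equation says that $\Lambda^\alpha F+W'(F)=0$ in the sense of \eqref{third}, where $F=X_I^{-1}$. Now define
\[
f=\bp_\#\one_{\{\bp'>0\}},\qquad f_P=(Y_P)_\#\one_{P\setminus\Omega},\qquad f_I=(X_I)_\#\one_I .
\]
If $P$ contains no flock interval, then $f_P$ is the Barenblatt profile $\Phi_{|P|}$.

\begin{theorem}[Resolution in $L^1$]\label{thm:L1}
Let $\alpha\in(0,2)$, assume \eqref{data}, and let $G_0$ be a finite signed measure. Then $\rho(t)\in L^1(\R)$ for all $t$. Suppose also that $x\rho_0\in L^1(\R)$ or $G_0\ge0$, and that
\begin{equation}\label{H}
\text{for a.e.\ $m$, either $\psi'(m)\ne0$ or $\psi$ is constant near $m$.}
\end{equation}
Then $f,f_P,f_I\in L^1(\R)$ and
\[
\lim_{t\to\infty}\int_\R\Big|\rho(x,t)-\frac1tf\Big(\frac xt\Big)-\sum_P\frac1{t^\beta}f_P\Big(\frac{x-c_Pt}{t^\beta}\Big)-\sum_If_I\big(x-\gamma_I(t)\big)\Big|\,dx=0 .
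\]
If $\psi'\neq0$ a.e., then the sum over $P$ is absent, and neither $x\rho_0\in L^1$ nor $G_0\ge0$ is needed.
\end{theorem}

In the setting of Proposition~\ref{prop:exist}(d), the velocity is defined in the vacuum as well. Put $M_G=\int G_0\,dx$ and
\[
U(\xi)=\begin{cases}0,&\xi<\bp(0+),\\ \xi,&\bp(0+)\le\xi\le\bp(M-),\\ M_G,&\xi>\bp(M-).\end{cases}
\]
For $G_0\ge0$, the function $U(x/t)$ is the rarefaction wave joining $0$ to $M_G$.

\begin{corollary}[Rarefaction waves]\label{cor:CK}
Let $\alpha\in(0,1)$, assume \eqref{data}, and let $|G_0|\le L\rho_0$ and $w_0(-\infty)=0$.
\begin{enumerate}
\item[(a)] We have $u(t\,\cdot,t)\to U$ in $L^r_{\rm loc}(\R)$ for every $r<\infty$.
\item[(b)] If $G_0\ge0$, then $u(t\,\cdot,t)\to U$ uniformly on $\R$, and $tG(t\,\cdot,t)\to\one_{(0,M_G)}$ in $L^1(\R)$. If also $G_0>0$ a.e.\ on $\{\rho_0>0\}$, then
\begin{equation}\label{truerho}
t\rho(t\,\cdot,t)\to(\psi^{-1})'\,\one_{(0,M_G)}\quad\text{in }L^1(\R).
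\end{equation}
\item[(c)] If $G_0\ge0$ and $\rho_0$ has compact support, then for $t\ge1$
\[
C^{-1}t^{-\alpha}\le\|u(t\,\cdot,t)-U\|_\infty\le Ct^{-\frac\alpha{1+\alpha}} .
\]
Under \eqref{CKcond}, the upper bound improves to $Ct^{-\alpha}$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:corr}
Under \eqref{CKcond}, Theorem 2.7 of \cite{CK} gives $(M/M_G)\one_{(0,M_G)}$ as the limit density. Since $\psi'=(G_0/\rho_0)\circ X_0$, this agrees with \eqref{truerho} if and only if $G_0$ is a constant multiple of $\rho_0$. For example, $\rho_0=\one_{(0,1)}$ and $G_0=(1+2x)\rho_0$ give $\psi(m)=m+m^2$, and the limit is $(1+4\xi)^{-1/2}$ on $(0,2)$.

The last step of the proof in \cite{CK} uses uniqueness for the continuity equation with velocity $U(x/t)$ and a Dirac initial mass. That problem is solved by $t^{-1}g(x/t)$ for every density $g$ of mass $M$ on $(0,M_G)$. The conclusions of \cite{CK} about $u$ and $G$ are not affected.
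\end{remark}

\subsection*{Comments on the assumptions}
When $G_0=g\rho_0$, condition \eqref{H} holds if $g\ne0$ $\rho_0$-a.e., and more generally if $\{g=0\}$ is open up to a $\rho_0$-null set. It cannot be omitted from Theorem~\ref{thm:L1}. Indeed, take $\rho_0=\one_{(0,1)}$ and $G_0=\one_O$, where $O\subset(0,1)$ is open and dense with $|O|<1$. Then $\psi$ is strictly increasing, so there are no plateaus. However, $\psi_\#1$ has a singular part of mass $1-|O|$, and $t\rho(t\,\cdot,t)$ has no limit in $L^1$.

Outside the setting of Proposition~\ref{prop:exist}(d), we understand the system in the form \eqref{wform}, and we make no claim about a velocity in the vacuum.

\section{Auxiliary results on the non-local flux}

Let $X$ and $Z$ be nondecreasing on $I=(p,q)$, let $\lambda>0$, and let $J=(p',q')\subset I$. Directly from the definition,
\begin{gather}
\cF_I[\lambda X+Z]\le\lambda^{-\alpha}\cF_I[X],\quad\text{with equality for constant }Z,\label{F1}\\
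\cF_J[X]\le\cF_I[X]\le\cF_J[X]+\cF_I[X](p')+\cF_I[X](q')\quad\text{on }\overline J.\label{F2}
\end{gather}
If $X$ is separated, the integrand of $\cF_I[X](m)$ is at most
\begin{equation}\label{dom}
C\eps^{-\alpha}(a-b)^{-\nu\alpha}\one_{\{b<m<a\}} .
\end{equation}
Since $\nu\alpha<2$, this bound belongs to $L^1(I^2)$ and depends continuously on $m$ in that space. Hence $\cF_I[X]$ is continuous on $[p,q]$ and vanishes at $p$ and $q$. It also passes to the limit along a.e.\ convergent sequences with a common $\eps$. By the Fubini theorem, for separated $X$,
\begin{equation}\label{Fub}
\int_I\cF_I[X]\,d\chi=\iint_{a>b}\big(\chi(a)-\chi(b)\big)K\big(X(a)-X(b)\big)\,da\,db\qquad\text{for }\chi\in BV(I).
\end{equation}

By \eqref{Getoor} and symmetry, $K*\Phi_M=\beta x$ on $(-R_M,R_M)$. The principal value converges uniformly, because $\Phi_M\in C^{\alpha/2}$ and $\alpha/2>\alpha-1$. Multiply by $\Phi_M$ and integrate over $(x,R_M)$. Since $K$ is odd, we obtain
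\begin{equation}\label{FB}
\cF_I[B_I](m)=\beta\int_m^qB_I\,da .
\end{equation}

The first lemma is a maximum principle for primitives of quantile functions.

\begin{lemma}\label{lem:touch}
Let $X,\wt X$ be nondecreasing on $I$, and let $m\in I$. If $\int_m^a(X-\wt X)\ge0$ for all $a\in I$ (as an oriented integral), then $\cF_I[X](m)\le\cF_I[\wt X](m)$.
\end{lemma}

\begin{proof}
The assumption gives $X(m-)\le\wt X(m-)\le\wt X(m+)\le X(m+)$. Let $\phi\ge0$ be a convex decreasing $C^1$ function on $[\wt X(m+),\infty)$. On $(m,q)$ we have
\[
\phi(\wt X)-\phi(X)\ge-\phi'(X)(X-\wt X),
\]
and $-\phi'(X)$ is nonnegative and nonincreasing. The second mean value theorem yields $\int_m^q\phi(X)\le\int_m^q\phi(\wt X)$.

Apply this with $\phi(z)=K(z-X(b)+\delta)$, where $b<m$ and $\delta>0$. Then apply the reflected statement on $(p,m)$ to $z\mapsto K(\wt X(a)-z+\delta)$, where $a>m$. This proves the claim with $K(\cdot+\delta)$ in place of $K$. Let $\delta\searrow0$.
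\end{proof}

\begin{lemma}\label{lem:mono}
Let $X,\wt X$ be separated on $I$, and let $\cF_I[X](m)-\cF_I[\wt X](m)=\int_m^qg$ with $g\in L^1(I)$. Let $\theta$ be bounded, Lipschitz and nondecreasing, and put $\chi=\theta(X-\wt X)$. Then
\[
\int_Ig\chi\,dm=\iint_{a>b}\big(\chi(a)-\chi(b)\big)\Big[K\big(X(a)-X(b)\big)-K\big(\wt X(a)-\wt X(b)\big)\Big]da\,db,
\]
and the last integrand is nonpositive.
\end{lemma}

\begin{proof}
The sign holds because $K$ decreases on $(0,\infty)$. Use \eqref{Fub} for $X$ and $\wt X$ with the function $\chi\one_{(p',q')}$, where $p<p'<q'<q$. Pairs with exactly one point in $(p',q')$ contribute at most $\|\theta\|_\infty$ times the sum of the values of $\cF_I[X]+\cF_I[\wt X]$ at $p'$ and $q'$. This tends to $0$ as $p'\to p$ and $q'\to q$. The remaining integral converges monotonically.
\end{proof}

Consider two Lagrangian solutions with the same $\psi$ and with $X_0-\wt X_0\in L^1$. By Lemma~\ref{lem:mono}, $\int\Theta(X-\wt X)\,dm$ is nonincreasing in time whenever $\Theta'=\theta$. Approximating $|z|^r$ from below by such functions, we get
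\begin{equation}\label{contr}
\|X(t)-\wt X(t)\|_r\le\|X_0-\wt X_0\|_r,\qquad1\le r\le\infty .
\end{equation}
In particular, Lagrangian solutions are unique.

The function $\cF_I[X(t)](m)$ is continuous in $t$ and locally bounded. So the difference quotients in time of $X$ converge in distributions, for every $t$, to $V(t)=\psi-\partial_m\cF_I[X(t)]$. For a.e.\ $t$ they converge in $L^2$. Estimate \eqref{contr} for time shifts now gives $\|V(t)\|_2\le\|V(s)\|_2$ for a.e.\ $s$ and all $t>s$. Therefore
\begin{equation}\label{Vmono}
t\|V(t)\|_2^2\le\int_0^t\|V(s)\|_2^2\,ds\qquad\text{for all }t>0 .
\end{equation}

We will obtain strong convergence of densities from the next criterion.

\begin{lemma}\label{lem:strong}
Let $Z_n$ and $Z$ be nondecreasing on a bounded open interval, with $Z_n\to Z$ a.e. Let $E$ be a measurable subset of this interval such that, for a.e.\ $m_0\in E$,
\begin{equation}\label{crit}
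\limsup_{n\to\infty}\int_{m_0-\delta}^{m_0+\delta}\big(Z'(m_0)-Z_n'(m)\big)_+\,dm=o(\delta)\quad\text{as }\delta\to0 .
\end{equation}
Then $Z_n'\to Z'$ in measure on $E$. If also $Z_n'>0$ and $Z'>0$ a.e.\ on $E$, then $(Z_n)_\#g\to Z_\#g$ in $L^1(\R)$ for every $g\in L^1(E)$.
\end{lemma}

\begin{proof}
At a point of differentiability of $Z$ we have $\limsup_n\int_{m_0-\delta}^{m_0+\delta}Z_n'\le2\delta Z'(m_0)+o(\delta)$. Together with \eqref{crit} and the Lebesgue differentiation theorem, this gives
\[
\limsup_n\int_{m_0-\delta}^{m_0+\delta}|Z_n'-Z'|\,dm=o(\delta)\quad\text{for a.e. }m_0\in E .
\]
By the Vitali theorem, $E$ is covered up to measure $\eta$ by finitely many disjoint intervals on which this upper limit is at most $\eta\delta$. As $\eta>0$ is arbitrary, the first claim follows.

For the second claim, linearity and density reduce us to $g=\one_A$ with $A\subset E$. By the area formula, the images have densities $h_n$ and $h$ satisfying $h_n(Z_n)Z_n'=h(Z)Z'=1$ a.e.\ on $A$. For $0\le\phi\in C_c(\R)$,
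\[
\int_\R\min\{h_n,\phi\}\,dx=\int_A\min\{1,\phi(Z_n)Z_n'\}\,dm\to\int_\R\min\{h,\phi\}\,dx .
\]
Letting $\phi\to h$ in $L^1$, we find $\int\min\{h_n,h\}\to|A|$. Hence $\|h_n-h\|_1=2|A|-2\int\min\{h_n,h\}\to0$.
\end{proof}

\section{Approximating system}

Divide $(0,M)$ into $N$ cells of length $h=M/N$, and consider
\begin{equation}\label{part}
\dot x_i=\psi_i+\sigma^{1+\alpha}h\sum_{j\ne i}K(x_i-x_j),\qquad x_1<\dots<x_N .
\end{equation}
Unless stated otherwise, $\sigma=1$, the number $\psi_i$ is the mean of $\psi$ on the $i$-th cell, and $x_i(0)=X_0((i-\frac12)h)$, where $X_0$ is separated.

\subsection{Lower bounds for gaps}

\begin{lemma}\label{lem:gaps}
The solution of \eqref{part} is global. The following bounds hold for all $i>j$, with $s=(i-j)h$ and with constants independent of $N$.
\begin{enumerate}
\item[(a)] There is $\eps>0$ such that $x_i(t)-x_j(t)\ge\eps s^\nu$ for all $t\ge0$.
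\item[(b)] If $\psi(m)-\mu m$ is nondecreasing for some $\mu\ge0$, then $x_i(t)-x_j(t)\ge\max\{\mu t,c_0t^\beta\}\,s$, where $c_0=c_0(\alpha,M)>0$.
\item[(c)] If $\psi(m)+Lm$ is nondecreasing, $c>0$ and $2K(3Mc)>L$, then the bounds $x_i-x_j\ge cs$ are preserved in time.
\item[(d)] Given $c>c'>0$ and $\tau>0$, there is $\ell_0=\ell_0(\alpha,c,c',\tau)>0$ with the following property. If $\psi$ is nondecreasing and $x_i(0)-x_j(0)\ge c(s-\ell_0)$ for all $i>j$, then $x_i(\tau)-x_j(\tau)\ge c's$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega\ge0$ be convex on $[0,\infty)$ with $\omega(0)=0$, and put $\omega_k=\omega(kh)$. Suppose that, at some time, $x_i-x_j\ge\omega_{i-j}$ for all $i>j$, with equality for one pair. We call this a contact. For that pair, put $n=i-j$ and $s=nh$; then $\omega_n>0$. We claim that
\begin{equation}\label{contact}
\dot x_i-\dot x_j\ge\psi_i-\psi_j+2s\min_{s\le z\le2s}\Big[K(\omega(z))-K\big(\omega(z+s)-\omega(s)\big)\Big]+2sK(\omega(3M)).
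\end{equation}
For $1\le k\le n$, both $x_i-x_{i-k}$ and $x_{j+k}-x_j$ are at most $\omega_n-\omega_{n-k}$. The distances $x_{i+k}-x_i$ and $x_j-x_{j-k}$, when defined, are at least $\omega_{n+k}-\omega_n$. An outer particle at distance $z$ from the pair contributes $-h[K(z)-K(z+\omega_n)]$, which is negative and increasing in $z$. Hence
\[
\frac{\dot x_i-\dot x_j-\psi_i+\psi_j}{2h}\ge\sum_{k=1}^nK(\omega_n-\omega_{n-k})-\sum_{k=1}^{2N}\big[K(\omega_{n+k}-\omega_n)-K(\omega_{n+k})\big].
\]
The right side equals
\begin{multline*}
\sum_{k=1}^n\big[K(\omega_n-\omega_{n-k})-K(\omega_{n+k}-\omega_n)\big]\\
+\sum_{k=n+1}^{2N}\big[K(\omega_k)-K(\omega_{n+k}-\omega_n)\big]+\sum_{k=2N+1}^{2N+n}K(\omega_k).
\end{multline*}
All terms are nonnegative by the convexity of $\omega$. Keeping the last sum and the terms with $n<k\le2n$, we get \eqref{contact}.

Now let $\omega$ depend on time. The bounds $x_i-x_j\ge\omega(s,t)$ persist if the right side of \eqref{contact} exceeds $\omega_t(s,t)$ at every possible contact.

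(a) Take $\omega=\eps s^\nu$. Since $\nu>1$, the term with the minimum equals $c(\alpha,\nu)\eps^{-\alpha}s^{1-\nu\alpha}$ with $c(\alpha,\nu)>0$. As $\nu\alpha>1$, it exceeds $2\|\psi\|_\infty$ for all $s\le M$ when $\eps$ is small. This bound also gives global existence.

(b) Take $\omega=\gamma(t)s$, where $\gamma'=\mu+K(3M\gamma)$ and $\gamma(0)>0$ is small.

(c) Take $\omega=cs$.

(d) Take $\omega=(c-t)(s-\ell(t))_+$, where $\ell'=-\ell^{1-\alpha/4}$ and $\ell(0)=\ell_0$. The function $\ell$ vanishes at $t_*=4\ell_0^{\alpha/4}/\alpha$, and $t_*<\min\{\tau,c-c'\}$ for small $\ell_0$. At a contact before $t_*$ we have $s>\ell$. The right side of \eqref{contact} is then at least $(2cs)^{-\alpha}\ell$, while
\[
\omega_t\le c\ell^{1-\alpha/4}-(s-\ell).
\]
Let $\ell_0$ be small. If $s\ge\ell^{1/3}$, then $\omega_t<0$. If $s\le\ell^{1/3}$, then $(2cs)^{-\alpha}\ell\ge(2c)^{-\alpha}\ell^{1-\alpha/3}>c\ell^{1-\alpha/4}$. Thus $x_i-x_j\ge c's$ at time $t_*$. By (c) with $L=0$, this remains true afterwards.
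\end{proof}

\subsection{Comparison of two solutions}

\begin{lemma}\label{lem:lin}
Let $x$ and $\hat x$ solve \eqref{part} with $\sigma=1$ and with continuous time dependent terms $\psi_i$ and $\psi_i+g_i$, respectively. Put $d=\hat x-x$. Then
\[
|d(t)|\le|d(0)|+\int_0^t|g(s)|\,ds
\]
in both the $\ell^1$ and the $\ell^\infty$ norm. If $d(0)$ and all $g(s)$ are nondecreasing in $i$, then so is $d(t)$.
\end{lemma}

\begin{proof}
We have $\dot d_i=g_i+\sum_{j\neq i}k_{ij}(d_j-d_i)$, where
\[
k_{ij}=h\int_0^1\big|\theta(\hat x_i-\hat x_j)+(1-\theta)(x_i-x_j)\big|^{-1-\alpha}d\theta .
\]
These coefficients are positive and symmetric, which gives the estimate.

The differences $e_i=d_{i+1}-d_i$ solve a linear system with the source $g_{i+1}-g_i$. The coefficient of $e_l$ in $\dot e_i$ is $\sum_{j>l}(k_{i+1,j}-k_{ij})$ for $l>i$, and $\sum_{j\le l}(k_{ij}-k_{i+1,j})$ for $l<i$. Both are nonnegative, because $k_{ij}$ decreases as $i$ moves away from $j$. Such a system preserves nonnegativity.
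\end{proof}

For vectors with the same number of entries, $d\prec y$ means that they have the same sum and that, for every $k$, any $k$ entries of $d$ add up to at most the $k$ largest entries of $y$. Karamata's inequality states that then $\sum\phi(d_i)\le\sum\phi(y_i)$ for every $\phi$ convex on $[\min y,\max y]$.

Let $b_1<\dots<b_N$ be the means of $B$ on the cells, so that $\sum b_i=0$. By \eqref{FB} and the Jensen inequality,
\begin{equation}\label{discB}
h\sum_{i>N-k\ge j}K(b_i-b_j)\le\beta\sum_{i>N-k}b_i,\qquad 0<k<N .
\end{equation}

\begin{lemma}\label{lem:major}
Let $x$ and $\wt x$ solve \eqref{part} with the same $\psi_i$ and the same initial datum, and with parameters $\sigma>\wt\sigma\ge0$. Then
\[
x(t)-\wt x(t)\prec(\sigma-\wt\sigma)\,t^\beta\,b .
\]
\end{lemma}

\begin{proof}
Put $d=x-\wt x$, so that $\sum d_i=0$. Let $\gamma(t)=\kappa(t+\delta)^\beta$ with $\kappa>\sigma-\wt\sigma$ and $\delta>0$. Then $\gamma'=\beta\kappa^{1+\alpha}\gamma^{-\alpha}$. It suffices to show that
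\[
\sum_{i\in A}d_i<\gamma\sum_{i>N-k}b_i\qquad\text{whenever }0<k=|A|<N .
\]
This holds at $t=0$. At a first time of failure, $d\prec\gamma b$ and equality holds for some set $A$. The inequalities for subsets and supersets of $A$ then give
\begin{equation}\label{split}
(d_i)_{i\in A}\prec\gamma(b_i)_{i>N-k},\qquad(d_j)_{j\notin A}\prec\gamma(b_j)_{j\le N-k}.
\end{equation}
In particular, $d_i\ge\gamma b_{N-k+1}>\gamma b_{N-k}\ge d_j$ for $i\in A$ and $j\notin A$. The interactions inside $A$ cancel, so
\[
\frac d{dt}\sum_{i\in A}d_i=h\sum_{i\in A,\,j\notin A}\Big[\sigma^{1+\alpha}K(x_i-x_j)-\wt\sigma^{1+\alpha}K(\wt x_i-\wt x_j)\Big].
\]
Each bracket is at most $(\sigma-\wt\sigma)^{1+\alpha}K(d_i-d_j)$. Indeed, if $i<j$, then $\wt x_i-\wt x_j<x_i-x_j<0$, and the bracket is negative. If $i>j$, we use
\[
(\sigma_1+\sigma_2)^{1+\alpha}K(z_1+z_2)\le\sigma_1^{1+\alpha}K(z_1)+\sigma_2^{1+\alpha}K(z_2),\qquad z_1,z_2>0,\quad\sigma_1,\sigma_2\ge0 .
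\]
This follows from $\sigma^{1+\alpha}K(z)=\sigma K(z/\sigma)$ and the convexity of $K$ on $(0,\infty)$.

We now apply Karamata's inequality to each relation in \eqref{split}, and then \eqref{discB}:
\[
\frac d{dt}\sum_{i\in A}d_i\le(\sigma-\wt\sigma)^{1+\alpha}\gamma^{-\alpha}h\sum_{i>N-k\ge j}K(b_i-b_j)<\gamma'\sum_{i>N-k}b_i .
\]
This is impossible at a first time of equality.
\end{proof}

\section{Passage to the limit}

We denote by $X^N(t)$ the step function equal to $x_i(t)$ on the $i$-th cell. The next result applies on any bounded interval, after a translation of the variable $m$.

\begin{lemma}\label{lem:conv}
Let $\psi$ be bounded and let $X_0$ be separated. Then, for every $t$, the functions $X^N(t)$ converge a.e.\ to the Lagrangian solution $X(t)$. It is separated uniformly in $t\ge0$, and
\begin{gather}
\|X(t)-X_0\|_\infty\le t\|\psi\|_\infty+R_Mt^\beta,\label{disp}\\
\int_0^t\|V\|_2^2\,ds\le\int_0^M\psi\,\big(X(t)-X_0\big)\,dm+o(t)\qquad\text{as }t\to\infty .\label{energy}
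\end{gather}
The bounds of Lemma~\ref{lem:gaps} hold for $X(a,t)-X(b,t)$, with $s=a-b$.
\end{lemma}

\begin{proof}
Compare $x$ with the solution having $\psi=0$ by Lemma~\ref{lem:lin}. Compare the latter with the constant solution ($\psi=0$, $\wt\sigma=0$) by Lemma~\ref{lem:major}. Starting from any time $s$, this gives
\[
|x_i(t)-x_i(s)|\le(t-s)\|\psi\|_\infty+R_M(t-s)^\beta .
\]
By the Helly theorem and a diagonal argument, a subsequence of $X^N$ converges for a.e.\ $m$ and all $t$. The limit $X$ inherits \eqref{disp} and the bounds of Lemma~\ref{lem:gaps}.

Summing \eqref{part} over $i>k$ gives \eqref{Lag} for $X^N$ at $m=kh$. If $a$ and $b$ lie in cells $i>j$, then $a-b\le2(i-j)h$. So \eqref{dom} bounds the integrand of $\cF[X^N](kh)$ uniformly in $N$, and \eqref{Lag} passes to the limit as $kh\to m$.

Next, multiply \eqref{part} by $h\dot x_i$, sum, and integrate in time:
\[
\int_0^t\|X^N_t\|_2^2\,ds=\int_0^M\psi\,\big(X^N(t)-X^N(0)\big)\,dm+h^2\sum_{i>j}\int_{x_i(0)-x_j(0)}^{x_i(t)-x_j(t)}K(z)\,dz .
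\]
The last term is at most
\[
\iint_{a>b}\int_0^{C(1+t)}K\big(z+\eps2^{-\nu}(a-b)^\nu\big)\,dz\,da\,db .
\]
This is finite because $\nu(\alpha-1)<1$. It is $o(t)$, because the mean of the integrand in $z$ decreases to $0$ as $t\to\infty$. By weak lower semicontinuity, we obtain the regularity required in Definition~\ref{def} and \eqref{energy}. By uniqueness, the whole sequence converges.
\end{proof}

The next lemma compares a piece of a solution with an isolated system. Given $m_0$ and a small $\delta>0$, we choose rational multiples $p,q\in(0,M)$ of $M$ such that
\begin{equation}\label{pq}
m_0-3\delta<p<m_0-2\delta,\qquad m_0+2\delta<q<m_0+3\delta .
\end{equation}

\begin{lemma}\label{lem:local}
Let $X$ be a Lagrangian solution on $(0,M)$, and let $g_1,g_2$ be bounded and nondecreasing on $(p,q)$. Let $\widehat X$ be the Lagrangian solution on $(p,q)$ with the data $X_0+g_1$ and $\psi+g_2$. If $\widehat X_m(\tau)\ge c$ a.e., then
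\[
\int_{m_0-\delta}^{m_0+\delta}\big(c-X_m(\tau)\big)_+dm\le\frac1\delta\Big(\|g_1\|_1+\tau\|g_2\|_1+\int_0^\tau\big(\cF[X](p)+\cF[X](q)\big)\,dt\Big).
\]
\end{lemma}

\begin{proof}
Take $N$ such that $p,q\in h\mathbb Z$. The particles whose cells lie in $(p,q)$ solve their own system \eqref{part} with the additional term $h\sum_{j\text{ outside}}K(x_i-x_j)$. This term is nonincreasing in $i$, and $h$ times its $\ell^1$ norm is at most $\cF[X^N](p)+\cF[X^N](q)$.

By Lemmas~\ref{lem:lin} and~\ref{lem:conv}, the function $D=\widehat X(\tau)-X(\tau)$ is nondecreasing on $(p,q)$, and $\|D\|_1$ is bounded by the expression in the large parentheses. Finally, $(c-X_m(\tau))_+\le D'$ a.e., and $D(m_0+\delta)-D(m_0-\delta)\le\|D\|_1/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
(a) Existence and uniqueness follow from Lemma~\ref{lem:conv} and \eqref{contr}. Since $X(t)$ is strictly increasing, $F(X(m,t),t)=m$. Let $\phi$ be a test function. Differentiating $\int\phi(X,t)\,dm$ and $\int\psi\,\phi(X,t)\,dm$ in time gives the two conservation laws. Identity \eqref{third} is \eqref{Fub} with $\chi=\phi(X)$.

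(b) Mass is conserved, $F$ is Lipschitz, and $F_t+uF_x=0$ a.e. For $\chi\in C_c^\infty(0,M)$, the function $\chi(F)$ is Lipschitz and has compact support in $x$, locally uniformly in $t$. Testing the second equation of \eqref{wform} with $\chi(F)$ gives $w\circ X=\psi$. Testing the first with $x\chi(F)$ gives $X_t=u\circ X$. The function $X(t)$ is separated because $\rho$ is bounded. Now \eqref{third} with $\phi=\chi(F)$ and \eqref{Fub} yield $X_t-\psi=-\partial_m\cF[X]$. Since $\cF[X](M)=0$, this is \eqref{Lag}.

(c) For any real $\mu$, the inequality $G_0\ge\mu\rho_0$ implies that $\psi(m)-\mu m$ is nondecreasing. Also, $X_m\ge c$ is equivalent to $\rho\le1/c$. Apply Lemma~\ref{lem:gaps}(b) and (c).

(d) Here $w_0=\psi(F(\cdot,0))$ with a Lipschitz function $\psi$. By (c), $\rho$ is bounded, so $K*\rho$ converges absolutely and is bounded. Thus $V=\psi+(K*\rho)\circ X$, the function $F$ is Lipschitz, $u$ is continuous, and $F_t+uF_x=0$. It follows that $w=\psi(F)$ solves $w_t+uw_x=0$. This gives both equations, because $G=w_x$ and $u=w+\Lambda^\alpha F$.

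For the solution of \cite{CK}, the function $w=\int_{-\infty}^xG\,dy=u-K*\rho$ is bounded and Lipschitz, and it solves $w_t+uw_x=0$. Hence (b) applies. Since $0\le G\le L\rho$, the function $w$ is a Lipschitz function of $F$, so $w=\psi(F)$ holds in the vacuum too.
\end{proof}

\section{Asymptotic behavior of solutions}

\subsection{The scaling limit}
Define
\[
S(m,t)=\int_m^M\big(X(t)-X_0-t\bp\big)\,da .
\]
This function is continuous, is of class $C^1$ in $t$, and satisfies
\begin{equation}\label{Seq}
S_t=\cF[X]-W,\qquad S(0,t)=S(M,t)=0,\qquad S\ge-tW .
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $I=(p,q)\subset(0,M)$ with $W(p)=W(q)=0$, and let $\zeta\in W^{1,1}(I)$. Suppose that, for all $t\ge t_0$, the function $Z(t)=t\bp-t^\beta\zeta'$ is nondecreasing on $I$ and
\[
\cF_I[Z(t)]-W<\beta t^{\beta-1}\zeta\quad\text{on }[p,q].
\]
Then $S(m,t)\le t^\beta\zeta(m)+S(p,t)+S(q,t)+C$ on $[p,q]\times[t_0,\infty)$.
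\end{lemma}

\begin{proof}
Let $H=S-S(p,t)-S(q,t)-t^\beta\zeta$. Then $H_m=-(X-X_0-Z)$. By \eqref{F2} and \eqref{Seq},
\[
H_t\le\cF_I[X]-W-\beta t^{\beta-1}\zeta .
\]
At an interior maximum point of $H(\cdot,t)$, Lemma~\ref{lem:touch} and \eqref{F1} give $\cF_I[X]\le\cF_I[X_0+Z]\le\cF_I[Z]$. At $p$ and $q$, these three quantities vanish. So $H_t<0$ at every maximum point of $H(\cdot,t)$. The maximum of $H$ on $[p,q]\times[t_0,T]$ is therefore attained at $t=t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{F1} and \eqref{FB}, Lemma~\ref{lem:barrier} applies on $(0,M)$ with $\zeta=1+\int_m^MB$. Hence
\begin{equation}\label{Sbound}
-tW\le S\le C(1+t^\beta).
\end{equation}
By \eqref{disp} and the Helly theorem, every sequence $t_n\to\infty$ has a subsequence along which $(X-X_0)/t$ converges, boundedly and a.e., to a nondecreasing function $Z$. From \eqref{Sbound} and $S(0,t)=0$ we get $\Psi^{**}\le\int_0^mZ\le\Psi$. The middle function is convex, so $Z=\bp$.

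The function $W$ vanishes at $0$, at $M$, and on the support of the measure $d\bp$. Integration by parts therefore gives
\[
\int_0^M\psi\bp\,dm=\|\bp\|_2^2,\qquad\int_0^M(V-\bp)\bp\,dm=\int_0^M\cF[X]\,d\bp\ge0 .
\]
By \eqref{Vmono} and \eqref{energy}, $\limsup_{t\to\infty}\|V(t)\|_2^2\le\|\bp\|_2^2$. Since $\|V-\bp\|_2^2\le\|V\|_2^2-\|\bp\|_2^2$, we conclude that $V(t)\to\bp$ in $L^2$. In particular,
\begin{equation}\label{FtoW}
\cF[X(t)]\to W\quad\text{uniformly on }[0,M].
\end{equation}

We turn to the estimates. Write $X^\sigma$ for the solution of \eqref{Lag} with $\sigma^{1+\alpha}K$ in place of $K$, where $\sigma>0$. Dividing $X$ and $\psi$ by $\sigma$ reduces this problem to $\sigma=1$, so \eqref{contr} and the convergence in Lemma~\ref{lem:conv} hold for it. For equal data, Lemma~\ref{lem:major} and the inequalities of Karamata and Jensen yield
\[
\|X^\sigma(1)-X^{\wt\sigma}(1)\|_r\le|\sigma-\wt\sigma|\,\|B\|_r .
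\]
The function $\tau\mapsto X(t\tau)/t$ is the solution with $\sigma=t^{\beta-1}$, the same $\psi$, and the initial datum $X_0/t$. Combining the last estimate with \eqref{contr}, we obtain
\[
\Big\|\frac{X(t)}t-\frac{X(T)}T\Big\|_r\le\Big(\frac1t-\frac1T\Big)\|X_0\|_r+\big(t^{\beta-1}-T^{\beta-1}\big)\|B\|_r,\qquad0<t<T .
\]
Letting $T\to\infty$ proves \eqref{rate1}. Dividing by $T-t$ and letting $T\searrow t$ gives
\[
\|V(t)-X(t)/t\|_r\le t^{-1}\|X_0\|_r+(1-\beta)t^{\beta-1}\|B\|_r ,
\]
which is \eqref{rate2}.
\end{proof}

\subsection{Flocks and diffusion waves}

\begin{proof}[Proof of Theorem~\ref{thm:waves}(a)]
First we show that $X(a,t)-X(b,t)$ is bounded in $t$ for any $b<a$ in $I$. Suppose it is not. Subdividing $[b,a]$, we find $t_n\to\infty$, $\delta_n\searrow0$ and $m_n\to m\in[b,a]$ such that
\[
X(m_n+\delta_n,t_n)-X(m_n,t_n)\to\infty .
\]
Then the integrand of $\cF[X(t_n)](m)$ tends to $0$ pointwise. By \eqref{dom} and the uniform separation, $\cF[X(t_n)](m)\to0$. This contradicts \eqref{FtoW}, because $W(m)>0$.

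Let $\gamma_I(t)$ be the mean of $X(t)$ over a fixed compact subinterval of $I$. Then $\gamma_I(t)/t\to c_I$. By the Helly theorem, every sequence $t_n\to\infty$ has a subsequence along which $X-\gamma_I$ converges a.e.\ in $I$ to a separated function $X_I$. Since $W$ vanishes at the ends of $I$, relations \eqref{F2} and \eqref{FtoW} give $\cF_I[X_I]=W$.

By Lemma~\ref{lem:mono} with $g=0$ and $\theta=\arctan$, two separated solutions of this equation differ by a constant. Our normalization fixes the constant, so the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waves}(b)]
Let $P=(p,q)$, $Y(t)=t^{-\beta}(X(t)-c_Pt)$ and $z(m,t)=t^{-\beta}S(m,t)$.

\emph{Step 1: $z(m_0,t)\to0$ for $m_0\in\{p,q\}$.} We have $z(m_0,t)\ge0$, and we may assume $0<m_0<M$. By the maximality of $P$,
\begin{equation}\label{strict}
\bp(b)<\bp(a)\qquad\text{whenever }b<m_0<a .
\end{equation}
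Let $Q=B_{(0,m_0)}-R_M$ on $(0,m_0)$ and $Q=B_{(m_0,M)}+R_M$ on $(m_0,M)$. This function is separated. Put
\[
\zeta_0(m)=\int_m^M\big(Q-R_M\sgn(a-m_0)\big)\,da ,
\]
so that $\zeta_0(m_0)=0$. Fix $\eps>0$. By \eqref{strict}, there is a Lipschitz function $g$ with $\|g(\bp)-R_M\sgn(\cdot-m_0)\|_1\le\eps$: let it increase linearly from $-R_M$ to $R_M$ between $\bp(m_0-\delta)$ and $\bp(m_0+\delta)$, with $\delta$ small, and be constant elsewhere. The function
\[
\zeta(m)=2\eps+\int_m^M\big(Q-g(\bp)\big)\,da
\]
satisfies $\zeta_0+\eps\le\zeta\le\zeta_0+3\eps$.

For large $t$, the function $Z(t)=t\bp-t^\beta\zeta'$ is the sum of $t^\beta Q+\frac t2\bp$ and a nondecreasing function. By \eqref{F1}, \eqref{F2} and \eqref{FB},
\[
t^{1-\beta}\cF[Z(t)]\le\beta\zeta_0+\cF\big[Q+\tfrac12t^{1-\beta}\bp\big](m_0).
\]
The last term tends to $0$ by \eqref{strict} and dominated convergence. So Lemma~\ref{lem:barrier} applies on $(0,M)$, and $\limsup_{t\to\infty}z(m_0,t)\le3\eps$.

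\emph{Step 2: $\limsup_{t\to\infty}z\le\zeta_1$ on $P$ for every $\zeta_1\in\cS_P$.} A nonnegative concave function on $P$ belongs to $W^{1,1}(P)$. Let
\[
\zeta=\zeta_1+\eps(m-p)(q-m)+\eps .
\]
Then $-\zeta'$ is separated, so $\cF_P[-\zeta']-\beta\zeta$ is continuous on $[p,q]$. By \eqref{F1}, it is negative wherever $W=0$. Hence $W$ has a positive lower bound on the compact set where this function is nonnegative. For large $t$, it follows that
\[
t^{\beta-1}\big(\cF_P[-\zeta']-\beta\zeta\big)<W\quad\text{on }[p,q].
\]
Since $\bp$ is constant on $P$, Lemma~\ref{lem:barrier} applies on $P$. Use Step 1 and let $\eps\to0$.

\emph{Step 3: the function $\underline z=\liminf_{t\to\infty}z$ belongs to $\cS_P$.} If $G_0\ge0$, then $S\ge0$. If $X_0\in L^1$, then $S+\int_m^MX_0$ is concave on $P$, while $S\ge0$ at $p$ and $q$. In both cases, $S\ge-C$ on $P$. By \eqref{Sbound}, $z$ is bounded for $t\ge1$.

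We have $-z_m=Y-t^{-\beta}X_0$, and $Y$ is nondecreasing. So $Y(t)$ is locally bounded in $P$, uniformly in $t\ge1$. Every sequence $t_n\to\infty$ thus has a subsequence along which $z\to z_*$ locally uniformly and $Y\to-z_*'$ a.e., where $z_*\ge0$ is concave. The function $\underline z$ is the infimum of all such limits, so it is concave and nonnegative.

Fix $m\in P\setminus\Omega$. By \eqref{Seq},
\[
tz_t(m,t)+\beta z(m,t)=t^{1-\beta}\cF[X(t)](m)\ge\cF_P[Y(t)](m).
\]
The function $\tau\mapsto z(m,e^\tau)$ is bounded and of class $C^1$. Hence there are $t_n\to\infty$ with $z(m,t_n)\to\underline z(m)$ and $t_nz_t(m,t_n)\to0$. For a corresponding limit $z_*$, the Fatou lemma gives $\cF_P[-z_*'](m)\le\beta\underline z(m)$. The function $\underline z-z_*$ attains its maximum $0$ at $m$. By Lemma~\ref{lem:touch},
\[
\cF_P[-\underline z'](m)\le\cF_P[-z_*'](m)\le\beta\underline z(m).
\]

\emph{Step 4: conclusion.} By Steps 2 and 3, $z$ converges to $\zeta_P:=\underline z$, and this is the least element of $\cS_P$. Hence $Y(t)\to Y_P$ a.e. By part (a), $Y_P$ is constant on flock intervals. If $P\subset\Omega$, then $0\in\cS_P$, so $Y_P=0$.

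Let $P\cap\Omega=\emptyset$. The function $\zeta_1=\int_m^qB_P$ belongs to $\cS_P$, so $\zeta_P\le\zeta_1$. If $\zeta_1-\zeta_P$ had a positive maximum, it would be attained at an interior point. There, Lemma~\ref{lem:touch} would give $\beta\zeta_1=\cF_P[B_P]\le\cF_P[Y_P]\le\beta\zeta_P$, a contradiction. So $Y_P=B_P$.
\end{proof}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Now $\psi\in BV(0,M)$. Below, $p$ and $q$ are chosen as in \eqref{pq}, and $J_\delta=(m_0-\delta,m_0+\delta)$. Let $v(m)$ be the variation of $\psi$ on $(p,m)$, so that $\psi+v$ is nondecreasing on $(p,q)$. Limits in $t$ are taken along an arbitrary sequence tending to infinity.

\emph{Step 1: absolute continuity.} Fix $t>0$. Apply Lemma~\ref{lem:local} to the solution started at time $t-\tau$, with $g_1=0$ and $g_2=v$. The flux is bounded by \eqref{dom}. By Lemma~\ref{lem:gaps}(b),
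\[
c_0\tau^\beta\,\big|J_\delta\cap\{X_m(t)=0\}\big|\le C\tau/\delta .
\]
Letting $\tau\to0$, we see that $X_m(t)>0$ a.e. Hence $\rho(t)\in L^1$.

\emph{Step 2: the fan.} Let $E=\{\bp'>0\}$; then $W=0$ on $E$. At a.e.\ point of $\{W=0\}$, the function $W'=\psi-\bp$ vanishes together with its derivative. So, for a.e.\ $m_0\in E$ and $c=\bp'(m_0)$,
\[
W(p)+W(q)=o(\delta^2),\qquad|d\psi-c\,dm|\big((p,q)\big)=o(\delta).
\]
The second relation is the Lebesgue differentiation theorem for measures.

Take $g_1=0$ and $g_2(m)=|d\psi-c\,dm|((p,m))$. Then $\psi+g_2-cm$ is nondecreasing, so $\widehat X_m(t)\ge ct$ by Lemma~\ref{lem:gaps}(b). By \eqref{Seq} and \eqref{Sbound}, $\int_0^t\cF[X]\,ds\le tW+C(1+t^\beta)$. Lemma~\ref{lem:local} gives
\[
\limsup_{t\to\infty}\int_{J_\delta}\Big(c-\frac{X_m(t)}t\Big)_+dm\le\frac{\|g_2\|_1+W(p)+W(q)}\delta=o(\delta).
\]
By Lemma~\ref{lem:strong},
\begin{equation}\label{fan}
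(X(t)/t)_\#g\to\bp_\#g\quad\text{in }L^1(\R)\qquad\text{for every }g\in L^1(E).
\end{equation}

\emph{Step 3: flocks and diffusion waves.} We treat two cases together.
\begin{itemize}
\item $J$ is a flock interval $I$. Put $\lambda=1$, $\gamma=\gamma_I$ and $Z=X_I$.
\item $J$ is a component of the interior of $P\setminus\Omega$. Put $\lambda=t^\beta$, $\gamma(t)=c_Pt$ and $Z=Y_P$. Here $\psi=c_P$ on $J$.
\end{itemize}
By Theorem~\ref{thm:waves}, $(X(t)-\gamma(t))/\lambda\to Z$ a.e.\ in $J$. Let $[p,q]\subset J$, $\tau\in(0,1)$ and $t_0=t-\tau\lambda^{1+\alpha}$. The function
\[
\wt X(s)=\lambda^{-1}\big(X(t_0+s\lambda^{1+\alpha})-\gamma(t_0)\big)
\]
is a Lagrangian solution with $\lambda^\alpha\psi$ in place of $\psi$, and $\wt X_m(\tau)=X_m(t)/\lambda$. In both cases, $\lambda^\alpha\psi+v$ is nondecreasing on $(p,q)$.

As $t\to\infty$, we have $\wt X(0)\to\kappa Z$ a.e.\ in $J$, where $\kappa=1$ in the first case and $\kappa=(1-\tau)^\beta$ in the second. Moreover,
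\[
\int_0^\tau\cF[\wt X](p)\,ds=\frac1\lambda\int_{t_0}^t\cF[X](p)\,ds .
\]
This tends to $\tau W(p)$ in the first case and to $(1-\kappa)\zeta_P(p)$ in the second. Both limits are at most $C\tau$, and the same holds at $q$.

We verify \eqref{crit} at a Lebesgue point $m_0$ of $Z'$. We may assume that $c=Z'(m_0)>0$. Take $g_1(m)=\int_p^m(c-Z')_+$ and $g_2=v$. Then $\|g_1\|_1=o(\delta^2)$ and $(\kappa Z+g_1)'\ge\kappa c$. Let $\ell_0>0$. By monotonicity and convergence on a fine finite grid, the function $\widehat X_0=\wt X(0)+g_1$ satisfies
\[
\widehat X_0(a)-\widehat X_0(b)\ge\kappa c\,(a-b-\ell_0)\qquad\text{for all }p<b<a<q
\]
once $t$ is large. So, for every $c'\in(0,\kappa c)$, Lemma~\ref{lem:gaps}(d) gives $\widehat X_m(\tau)\ge c'$ for large $t$. Lemma~\ref{lem:local}, applied to $\wt X$, yields
\[
\limsup_{t\to\infty}\int_{J_\delta}\Big(c'-\frac{X_m(t)}\lambda\Big)_+dm\le\frac{\|g_1\|_1+C\tau}\delta .
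\]
Letting $c'\to\kappa c$ and then $\tau\to0$ proves \eqref{crit}. Hence $X_m(t)/\lambda\to Z'$ in measure on $J$.

Repeat the comparison with $g_1=0$, using Lemma~\ref{lem:gaps}(b). In the limit, this gives $c_0\tau^\beta|J_\delta\cap\{Z'=0\}|\le C\tau/\delta$ for all $\tau\in(0,1)$. So $Z'>0$ a.e.\ in $J$. By Lemma~\ref{lem:strong},
\begin{equation}\label{pieces}
\Big(\frac{X(t)-\gamma(t)}\lambda\Big)_\#\one_J\to Z_\#\one_J\quad\text{in }L^1(\R).
\end{equation}

\emph{Step 4: summation.} For a.e.\ $m\notin E\cup\Omega$, we have $\psi'(m)=\bp'(m)=0$. By \eqref{H}, $\psi$ is then constant near $m$. So $W$ is concave and nonnegative near $m$, and $W(m)=0$. It follows that $W=0$ near $m$, and $m$ is an interior point of some set $P\setminus\Omega$.

Thus $E$ and the intervals $J$ of Step 3 form a countable partition of $(0,M)$, up to a null set. Split $\rho(t)=X(t)_\#1$ accordingly. Apply \eqref{fan} with $g=\one_E$, and \eqref{pieces} for finitely many intervals. The remaining intervals contribute at most twice their total length to the $L^1$ error, and this length can be made arbitrarily small.

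If $\psi'\ne0$ a.e., then $E\cup\Omega$ has full measure, and Theorem~\ref{thm:waves}(b) is not used.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CK}]
Recall that $u=\psi(F)+K*\rho$, where $\psi$ is Lipschitz, $\psi(0)=0$ and $\psi(M)=M_G$. Since $\alpha<1$,
\begin{equation}\label{Krho}
\|K*\rho(t)\|_\infty\le CM^{1-\alpha}\|\rho(t)\|_\infty^\alpha .
\end{equation}

(a) The function $(K*\rho)(t\,\cdot,t)$ is bounded uniformly in $t$, and it is $O(t^{-\alpha})$ in $L^1_{\rm loc}$. By Theorem~\ref{thm:limit}, $F(t\xi,t)\to m(\xi):=|\{\bp<\xi\}|$ for a.e.\ $\xi$. It remains to check that $\psi(m(\xi))=U(\xi)$. This is clear for $\xi<\bp(0+)$ and for $\xi>\bp(M-)$. For $\xi$ strictly between these values, $m(\xi)\in(0,M)$ lies in no plateau, so $W(m(\xi))=0$. A line of slope $\xi$ supports $\Psi^{**}$ at this point, hence it also supports $\Psi\in C^1$. Therefore $\psi(m(\xi))=\xi$.

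(b) By \eqref{Krho} and Proposition~\ref{prop:exist}(c), $\|K*\rho(t)\|_\infty\le Ct^{-\alpha\beta}$. The functions $\psi(F(t\,\cdot,t))$ are nondecreasing with values in $[0,M_G]$. They converge a.e.\ to the continuous function $U$, hence uniformly. Next, $tG(t\,\cdot,t)=(X(t)/t)_\#\psi'$ and $\psi_\#\psi'=\one_{(0,M_G)}$. So the two $L^1$ limits follow from \eqref{fan}, with $g=\psi'$ and $g=1$.

(c) Let $\eta(t)=\|X(t)-t\psi\|_\infty$. Then $\eta(t)\le\|X_0\|_\infty+\int_0^t\|K*\rho\|_\infty\,ds$. Put $m=F(x,t)$. If $m>0$, then $x\ge X(m-,t)\ge t\psi(m)-\eta(t)$. If $m<M$, then $x\le t\psi(m)+\eta(t)$. Since $0=\psi(0)\le\psi\le\psi(M)=M_G$, we get $|\psi(m)-U(x/t)|\le\eta(t)/t$ in all cases. Thus
\[
\|u(t\,\cdot,t)-U\|_\infty\le\frac{\|X_0\|_\infty}t+\frac1t\int_0^t\|K*\rho(s)\|_\infty\,ds+\|K*\rho(t)\|_\infty .
\]
Both upper bounds now follow from \eqref{Krho} and Proposition~\ref{prop:exist}(c).

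For the lower bound, choose $C_1>M_G$ such that $\rho(t)$ is supported in $[-C_1t,C_1t]$ for all $t\ge1$. At $x=2C_1t$ we have $u-U(x/t)=K*\rho\ge MK(3C_1t)$, which is a positive multiple of $t^{-\alpha}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} P.~B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BKM} P.~Biler, G.~Karch and R.~Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010), 145--168.

\bibitem{BG} Y.~Brenier and E.~Grenier, \emph{Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. 35 (1998), 2317--2328.

\bibitem{CS} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015), 911--941.

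\bibitem{CCTT} J.~A. Carrillo, Y.-P. Choi, E.~Tadmor and C.~Tan, \emph{Critical thresholds in 1D Euler equations with nonlocal forces}, Math. Models Methods Appl. Sci. 26 (2016), 185--206.

\bibitem{CHSV} J.~A. Carrillo, Y.~Huang, M.~C. Santos and J.~L. V\'azquez, \emph{Exponential convergence towards stationary states for the 1D porous medium equation with fractional pressure}, J. Differential Equations 258 (2015), 736--763.

\bibitem{CG} B.~Cockburn and G.~Gripenberg, \emph{Continuous dependence on the nonlinearities of solutions of degenerate parabolic equations}, J. Differential Equations 151 (1999), 231--251.

\bibitem{CuS} F.~Cucker and S.~Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{CK} S.~Cygan and G.~Karch, \emph{Solutions at vacuum and rarefaction waves in pressureless Euler alignment system}, arXiv:2409.15118.

\bibitem{DKRT} T.~Do, A.~Kiselev, L.~Ryzhik and C.~Tan, \emph{Global regularity for the fractional Euler alignment system}, Arch. Ration. Mech. Anal. 228 (2018), 1--37.

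\bibitem{Gal} S.~T. Galtung, \emph{The sticky particle dynamics of the 1D pressureless Euler-alignment system as a gradient flow}, arXiv:2403.19020.

\bibitem{Get} R.~K. Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. 101 (1961), 75--90.

\bibitem{HKPZ} S.-Y. Ha, J.~Kim, J.~Park and X.~Zhang, \emph{Complete cluster predictability of the Cucker--Smale flocking model on the real line}, Arch. Ration. Mech. Anal. 231 (2019), 319--365.

\bibitem{Kis} A.~Kiselev, \emph{Nonlocal maximum principles for active scalars}, Adv. Math. 227 (2011), 1806--1826.

\bibitem{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

\bibitem{LT1} T.~M. Leslie and C.~Tan, \emph{Sticky particle Cucker--Smale dynamics and the entropic selection principle for the 1D Euler-alignment system}, arXiv:2108.07715.

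\bibitem{LT2} T.~M. Leslie and C.~Tan, \emph{Finite- and infinite-time cluster formation for alignment dynamics on the real line}, arXiv:2307.13626.

\bibitem{NS} L.~Natile and G.~Savar\'e, \emph{A Wasserstein approach to the one-dimensional sticky particle system}, SIAM J. Math. Anal. 41 (2009), 1340--1365.

\bibitem{ST} R.~Shvydkoy and E.~Tadmor, \emph{Eulerian dynamics with a commutator forcing}, Trans. Math. Appl. 1 (2017).

\bibitem{Tsai} L.-C. Tsai, \emph{Infinite dimensional stochastic differential equations for Dyson's model}, Probab. Theory Related Fields 166 (2016), 801--850.

\bibitem{ZZ} X.~Zhang and T.~Zhu, \emph{Complete classification of the asymptotical behavior for singular C-S model on the real line}, arXiv:1909.04439.

\end{thebibliography}

\end{document}
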